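\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}

\title[Distinguishing number and infinite motion]{Distinguishing number of countable structures with infinite motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{defin}{Definition}[section]
\newtheorem{thm}[defin]{Theorem}
\newtheorem{lem}[defin]{Lemma}
\newtheorem*{thm*}{Theorem}
\newtheorem*{claim*}{Claim}
\newtheorem*{problem*}{Open Problem}
\newtheorem*{conj*}{Conjecture}

\newcommand{\acl}{\mathrm{acl}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\Oa}{\Omega_{\mathrm{alg}}}
\newcommand{\Og}{\Omega_{\mathrm{geo}}}
\newcommand{\Oe}{\Omega_{\mathrm{ex}}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\Ot}{\widetilde{\Omega}}


\begin{document}

\begin{abstract}
A structure has infinite motion if each of its non-trivial automorphisms moves infinitely many elements. We prove that a countably infinite structure with infinite motion and transitive automorphism group has distinguishing number 2 or $\omega$. This applies to every countable vertex-transitive graph with infinite motion, and it contains the conjecture of Laflamme, Nguyen Van Th\'e and Sauer on primitive structures.

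Without any transitivity, we prove that two colours suffice whenever every element is definable over every cofinite set. This removes local compactness from the infinite motion theorems of Babai and Lehner.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{distinguishing number} $D(G)$ of a permutation group $G$ on a set $\Omega$ is the least number of colours in a colouring of $\Omega$ that is preserved by no non-identity element of $G$. The notion goes back to Babai \cite{B77} and the name to Albertson and Collins \cite{AC}. For a structure one takes $G$ to be its automorphism group. When $\Omega$ is countable, the groups that arise in this way are the closed subgroups of $\Sym(\Omega)$.

The Rado graph has distinguishing number 2 \cite{IKT}, and the ordered rationals have distinguishing number $\omega$. Laflamme, Nguyen Van Th\'e and Sauer computed many further cases and were led to the following.

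\begin{conj*}[\cite{LNS}]
If a countably infinite homogeneous structure has a primitive automorphism group $G$, then $D(G)\in\{2,\omega\}$.
\end{conj*}

Smith, Tucker and Watkins \cite{STW} obtained the value 2 for primitive groups with an orbital graph of infinite diameter. Bonato, Laflamme, Pawliuk and Sauer \cite{BLPS} established the dichotomy for the countable Urysohn metric spaces, and observed that it holds there although the groups are often imprimitive. This suggests that primitivity is not the real cause. Some hypothesis is needed: replacing each vertex of the random tournament by $n$ twins gives distinguishing number $n+1$ \cite{LNS}.

A second line of work concerns groups with \emph{infinite motion}, in which every non-identity element moves infinitely many points. Babai \cite{B22} proved Tucker's conjecture that a connected locally finite graph with infinite motion has distinguishing number at most 2. Lehner \cite{L} extended this to locally compact permutation groups, confirming a conjecture from \cite{ISTW}. Beyond local compactness the statement fails, even for arc-transitive graphs: Lehner and M\"oller \cite{LM} gave one with infinite motion and distinguishing number $\omega$.

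In this paper we bring the two problems together. Call $x\in\Omega$ \emph{free} if there is a finite set $E$ such that, for every finite $a\subseteq\Omega\setminus E$, the orbit of $x$ under the pointwise stabilizer $G_a$ is infinite. Every point of the ordered rationals is free.

\begin{thm*}[Main Theorem]
Let $G$ be a closed permutation group of countably infinite degree with infinite motion.
\begin{enumerate}
\item If $G$ has no free point, then $D(G)\leq 2$.
\item If $G$ is transitive, then $D(G)=2$ or $D(G)=\omega$.
\end{enumerate}
\end{thm*}

We assemble the proof here, and establish its ingredients in the sections that follow.

\begin{proof}
If $G$ has no free point, then it is redundant by Lemma \ref{lem:red}, and $D(G)\leq2$ by Theorem \ref{thm:red}. If $G$ is transitive, then $D(G)\neq1$, and the case in which there is a free point is Theorem \ref{thm:free}, which also determines which value occurs.
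\end{proof}

An infinite primitive group without infinite motion contains the alternating group \cite[Section 3.3]{DM}, so if it is closed it is $\Sym(\Omega)$. The conjecture above therefore follows from (2). A locally compact group has no free point, by Lemma \ref{lem:neu}, so (1) contains Lehner's theorem. It also applies to many structures whose groups are far from locally compact, such as dense meet-trees and arbitrary countably infinite groups, rings and Steiner triple systems.

We close the introduction with our debts to earlier work. We use Babai's theorem on inverse limits, and through it the classification of finite simple groups. Marking sets by finite subsets of different sizes is a device found in \cite{LNS}, and the back-and-forth argument for dense colours is that of \cite{LNS,BLPS}. Lemma \ref{lem:mark} uses the invariants of Mazurkiewicz and Sierpi\'nski \cite{MS}, and the tower in Section \ref{sec:tower} is a variant of the Cantor--Bendixson analysis of types.

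\section{General Notions and Preliminaries}

Throughout, $G\leq\Sym(\Omega)$ with $\Omega$ countably infinite, and $a,b,d$ denote finite subsets or tuples of $\Omega$. Subscripts on groups denote pointwise stabilizers. A subgroup is \emph{open} if it contains some $G_a$. We write $=^*$ and $\subseteq^*$ for equality and inclusion up to a finite set, and $g$ \emph{almost fixes} $P$ if $gP=^*P$. A \emph{generic} subset of $\Omega$ is one satisfying countably many comeagre conditions, which will depend only on $G$.

A \emph{$G$-set} is a countable set on which $G$ acts with open stabilizers. A subset of it is \emph{definable} if its setwise stabilizer is open. A \emph{type} is an infinite orbit of some $G_a$. An element $x$ is \emph{algebraic} over $a$ if $G_ax$ is finite, and $\acl(a)$ is the set of such points of $\Omega$. Two elements $x,y$ are \emph{interalgebraic} over $a$ if $G_{a,x}y$ and $G_{a,y}x$ are finite. The \emph{classes} of $\Omega$ are those of interalgebraicity over $\emptyset$.

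\begin{defin}
An infinite definable set is
\begin{enumerate}
\item \emph{algebraic} if all its elements are algebraic over a single $a$;
\item \emph{minimal} if each of its definable subsets is finite or cofinite;
\item \emph{pure} if it has no algebraic and no minimal subset.
\end{enumerate}
\end{defin}

Sets of different kinds have finite intersection. An open subgroup preserving a minimal set has a cofinite orbit on it. An infinite definable set that is not algebraic contains a type over every sufficiently large $a$. If $g$ does not almost fix a definable set $P$, then $P$ has an infinite definable subset $Q$ with $gQ\cap Q=\emptyset$. We use these facts without comment.

\begin{lem}[\cite{N}]\label{lem:neu}
If a group $H$ acts on a set, $E$ and $E'$ are finite subsets, and all points of $E$ have infinite orbits, then $hE\cap E'=\emptyset$ for some $h\in H$.
\end{lem}

The next lemma is a form of a result in \cite{BPP}.

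\begin{lem}\label{lem:bpp}
If $|hP\sd P|$ is bounded for $h\in H$, then some $H$-invariant set $P_0=^*P$ is preserved by every permutation that normalizes $H$ and preserves $P$.
\end{lem}

\begin{proof}
The functions $1_{hP}$ form a bounded subset of the affine Hilbert space $1_P+\ell^2$. Let $f$ be its unique circumcentre and put $P_0=\{x:f(x)>1/2\}$.
\end{proof}

Call $G$ \emph{redundant} if for every finite $E$ there is $a\subseteq\Omega\setminus E$ with $G_a\leq G_E$. In other words, every point is definable over every cofinite set. A redundant group has no free point, and its subgroups are redundant.

\begin{lem}\label{lem:red}
A closed group with infinite motion and no free point is redundant.
\end{lem}

\begin{proof}
Let finite sets $a_n$ increase to $\Omega\setminus E$. For large $n$ we have $E\subseteq\acl(a_n)$, so for still larger $n$ the group $G_{a_n}$ preserves $E$. If each $G_{a_n}$ moved a point of $E$, a limit would be a non-identity element supported in $E$.
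\end{proof}

Let $Y$ be a $G$-set. Its pure types generate, modulo finite sets, a countable atomless Boolean ring. We write $X(Y)$ for the Stone space of this ring, which is locally compact and metrizable, and $[B]$ for the compact open set determined by a pure type $B$. The sets $[B]$ are Cantor sets, and every nonempty open set contains one. If $F\subseteq X(Y)$ is nowhere dense and $u_k\to1$ in $G$, then
\begin{equation}\label{eq:trans}
F\cup\bigcup_k u_kF \text{ is nowhere dense,}
\end{equation}
because a set $[B]$ that misses $F$ is preserved by almost all $u_k$.

\begin{lem}\label{lem:mark}
Let $F\subseteq X=X(Y)$ be nowhere dense. There are disjoint open sets $O_0,O_1\subseteq X$ with dense union, and a set $A_0\subseteq Y$, such that:
\begin{enumerate}
\item if $g\in G$ and $gO_0\cap O_1=gO_1\cap O_0=\emptyset$, then $g$ fixes $F$ pointwise;
\item $A_0$ almost contains each pure type $B$ with $[B]\subseteq O_1$;
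\item $A_0$ has finite intersection with each pure type $B$ with $[B]\subseteq O_0$, with each algebraic set, and with each minimal set.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $F$ is closed and nonempty. Choose disjoint Cantor sets $V_k\subseteq X\setminus F$, each open in $X$, so that they accumulate only on $F$ and every neighbourhood of a point of $F$ contains infinitely many of them. Inside $V_k$ take a nowhere dense set consisting of a Cantor set and a copy of the ordinal $\omega^k+1$, meeting only in the top point $\sigma_k$ of the ordinal. Let $Z$ be the union of $F$ and these sets.

Call a point of $Z$ scattered if it has a countable neighbourhood in $Z$. Then $\sigma_k$ is the only non-scattered point that is a limit of scattered points of Cantor--Bendixson rank $k-1$ but not of rank $k$. So a homeomorphism preserving $Z$ fixes every $\sigma_k$, and hence every point of $F$.

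The set $Z$ is closed and nowhere dense. By the construction used for the $V_k$, we can split $X\setminus Z$ into open sets $O_0,O_1$ whose closures both contain $Z$. An element $g$ as in (1) preserves $O_0$ and $O_1$, and therefore $Z$.

Finally, list as $P_n$ the types in (2). List as $Q_n$ countably many of the sets in (3) such that each set in (3) is almost contained in one of them. Put $A_0=\bigcup_n(P_n\setminus(Q_1\cup\dots\cup Q_n))$.
\end{proof}

We need Babai's theorem in the following form.

\begin{thm}[{\cite[Theorem 1.2]{B22}}]\label{thm:babai}
Let $G_i\leq\Sym(B_i)$, for $i\geq1$, be an inverse system of permutation groups on disjoint finite sets. Then some subset of $\bigcup_i B_i$ is preserved by no non-identity element of the inverse limit.
\end{thm}

\begin{lem}\label{lem:generic}
Let $K\leq\Sym(\Omega)$ be redundant, and suppose that each $K$-orbit is a union of finite $K_a$-orbits for some $a$. Then a generic subset of $\Omega$ has trivial stabilizer in $K$.
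\end{lem}

\begin{proof}
For $N\leq K$ let $\acl_N(a)$ be the union of the finite $N_a$-orbits. Let $I(a)$ be the set of $g\in N$ for which there is a finite set $E$, a \emph{threshold}, such that $gT\in N_aT$ for all finite $T\subseteq\acl_N(a)\setminus E$. Taking thresholds to be $N_a$-invariant, we see that $I(a)$ is a subgroup containing $N_a$. So $N^\dagger=\bigcap_aI(a)$ is closed in $N$.

If $g\notin I(a)$, there are infinitely many disjoint finite sets $T\subseteq\acl_N(a)$ with $gT\notin N_aT$. No element of $g^{-1}N_a$ preserves such a $T$, and the images of $T$ under this coset have finite union. A generic set meets one of these unions in exactly $T$. Hence its stabilizer in $N$ lies in $N^\dagger$. Iterating $\dagger$ from $K$ gives a descending chain of closed subgroups, which stops at a countable ordinal. It remains to show that $N=N^\dagger$ implies $N=1$.

\begin{claim*}
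Suppose $N=N^\dagger$, and let $E\subseteq E'$ be finite. Let $\Gamma$ be a group of permutations of $E$, each induced by an element of $N$. There is a finite set $B$ disjoint from $E'$, with $N_B\leq N_E$, such that for all $T\subseteq B$ each $\gamma\in\Gamma$ is induced by an element of $N$ preserving both $T$ and $B$.
\end{claim*}

To prove the claim, choose lifts $g_\gamma\in N$ and a common threshold for them in $I(E)$. By redundancy, choose $d$ with $N_d\leq N_E$ that avoids every finite $N_E$-orbit meeting $E'$ or the threshold. Let $B'$ be the union of the finite $N_E$-orbits meeting $d$. For $T'\subseteq B'$, multiplying $g_\gamma$ by an element of $N_E$ gives a lift $g_{\gamma,T'}$ of $\gamma$ preserving $T'$ and $B'$.

Choose $a\supseteq E'\cup B'$ such that $\acl_N(a)$ contains every $N$-orbit meeting $d$. Take an $N_a$-invariant threshold containing $a$ for all the $g_{\gamma,T'}$. By Lemma \ref{lem:neu}, some $u\in N_{E\cup B'}$ moves $d\setminus B'$ off this threshold. Let $B''$ be the union of the $N_a$-orbits meeting $u(d\setminus B')$. For $T''\subseteq B''$, some element of $N_ag_{\gamma,T'}$ preserves $T''$ and $B''$. As $B=B'\cup B''$ contains $ud$, the claim follows.

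Suppose now that $1\neq g\in N$. Each $N$-orbit lies in some $\acl_N(a)$, and $g$ preserves almost all finite $N_a$-orbits. So $g$ has a non-trivial finite cycle $B_0$. Let $G_0$ be the group it generates on $B_0$. Given $G_i$ on $B_i$, the claim provides $B_{i+1}$, disjoint from the earlier sets. Let $G_{i+1}$ be the group induced on $B_{i+1}$ by the lifts of elements of $G_i$ that preserve $B_{i+1}$. We obtain homomorphisms $G_{i+1}\to G_i$ under which the stabilizer of every subset of $B_{i+1}$ maps onto $G_i$. Lifting a non-identity element of $G_0$ step by step contradicts Theorem \ref{thm:babai}.
\end{proof}

\section{Groups without Free Points}\label{sec:structure}

In this section $G$ has no free point, and each class is either a single point or infinite. We divide $\Omega$ into three invariant parts, to be coloured by different methods.

\begin{defin}
A type $G_ax$ in a $G$-set is \emph{naming} if there are infinite sets $P_z\subseteq\Omega$, for $z\in G_ax$, such that $P_{uz}=uP_z$ for all $u\in G_a$, and the number of $P_z$ containing any given point is bounded.
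\end{defin}

Two observations will be used repeatedly.
\begin{enumerate}
\item[(N1)] If $G_ax$ is a type, $y\in\Omega$, $G_{a,y}x$ is finite and $G_{a,x}y$ is infinite, then $G_ax$ is naming, with $P_x=G_{a,x}y$.
\item[(N2)] If $x,y$ are interalgebraic over $a$, and $G_ay$ contains an algebraic set or a naming type, then so does $G_ax$.
\end{enumerate}
For (N2), attach to each element the union of the sets named by the finitely many elements that correspond to it.

Let $U$ be an open subgroup preserving each of finitely many minimal subsets of $\Omega$. On their union, $a\mapsto\{x:U_ax\text{ is finite}\}$ is a matroid closure in which finite sets have finite closures. Indeed, a failure of exchange would give, as in (N1), infinitely many cofinite subsets of a minimal set with each point in boundedly many.

Let $\Oe$ be the set of $x\notin\acl(\emptyset)$ such that $\{y\in\Omega:x\in\acl(b,y)\}$ is finite whenever $x\notin\acl(b)$.

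\begin{lem}\label{lem:wild}
Every type $S\subseteq\Omega\setminus\Oe$ contains an algebraic set or a naming type.
\end{lem}

\begin{proof}
Suppose $S=G_ax$ has no algebraic subset. There is $b=(b_1,\dots,b_n)$ with $x\notin\acl(b)$ and $\{y:x\in\acl(b,y)\}$ infinite. Among all such $n$-tuples, choose one that maximizes the $i\leq n$ for which $x\notin\acl(a,b_1,\dots,b_i)$. Put $H=G_{b_1,\dots,b_i}$ and $V=H_a$. Let $P=\{y:x\in\acl(b,y)\}$ if $i=n$, and $P=H_xb_{i+1}$ otherwise. In both cases $P$ is $V_x$-invariant and $V_zx$ is finite for every $z\in P$.

If $V_xz$ is infinite for some $z\in P$, then (N1) applies. So assume that $V_xz$ is finite for all $z\in P$. If $P$ is infinite, put $P_{vx}=vP$ for $v\in V$. Then $P_{x'}$ meets $P_x$ only if $V_xx'$ is finite, and there are only finitely many such $x'\in S$. So $Vx$ is naming. If $P$ is finite, then $i<n$. For $z=b_{i+1}$ the orbit $H_xz$ is finite and $H_zx$ is infinite, so $Hz$ and $Vz$ are naming by (N1). Now apply (N2).
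\end{proof}

Call an infinite definable set $Q\subseteq\Omega$ a \emph{geometry} if $a\mapsto\acl(a)\cap Q$ is a matroid closure on $Q$ in which the empty set and the singletons are closed, finite sets have finite closures, and every point lies in a circuit.

\begin{lem}
If $\Oe$ is nonempty, then it is a geometry. Moreover, it has no algebraic subset.
\end{lem}

\begin{proof}
If $x\in\Oe$ and $x\in\acl(b,y)\setminus\acl(b)$, then $y$ lies in a finite $G_{b,x}$-invariant set, so $y\in\acl(b,x)$. This gives exchange. It also shows that the class of $x$ is finite, so singletons are closed.

Suppose $\acl(b,y)\cap\Oe$ is infinite while $\acl(b)\cap\Oe$ is finite. Then infinitely many points of $\Oe\setminus\acl(b)$ are interalgebraic over $b$ with $y$, and hence with one another. This contradicts the definition of $\Oe$. So there is no algebraic subset, and by definition there is no naming type in $\Oe$ either.

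Let $x\in\Oe$. As $x$ is not free, there is $a$ with $x\in\acl(a)\setminus a$; take $a$ minimal. Each $y\in a$ is interalgebraic with $x$ over $a\setminus\{y\}$, so $y\in\Oe$ by Lemma \ref{lem:wild} and (N2). Thus $a\cup\{x\}$ is a circuit.
\end{proof}

\begin{defin}
Let $\Oa$ be the union of the infinite classes and of those other orbits that have an invariant partition into algebraic sets. Fix one such partition on each of these orbits. Its members, and the infinite classes, are the \emph{blocks} of $\Oa$.

Let $\Og$ be the union of $\Oe$ and of those remaining orbits that have an invariant partition into minimal sets $Q$ on which the setwise stabilizer of $Q$ is not highly transitive. Again fix one partition on each orbit. Finally, put $Y_0=\Omega\setminus(\Oa\cup\Og)$.
\end{defin}

Each minimal set $Q$ in this definition is a geometry, since a failure of high transitivity gives a finite subset that is not closed. So $\Og$ is the disjoint union of an invariant family of geometries.

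\subsection{The tower of atoms}\label{sec:tower}

Let $Y_{j+1}$ be the set of $=^*$-classes of minimal subsets of $Y_j$. Every such class contains a type, so $Y_{j+1}$ is a $G$-set. We call its elements \emph{atoms}, and put $Y=\bigsqcup_jY_j$. For a definable $P\subseteq\Omega$, let $P^{(0)}=P\cap Y_0$, and let $P^{(j+1)}$ be the set of atoms whose representatives are almost contained in $P^{(j)}$. Each map $P\mapsto P^{(j)}$ preserves finite unions, intersections and differences.

Call $P$ \emph{deep} if every $P^{(j)}$ is nonempty. Call $P$ \emph{small} if $P\setminus Y_0$ is finite, $P$ is not deep, and no $P^{(j)}$ has an algebraic or a pure subset. The small sets form an invariant ideal of definable sets.

\begin{lem}\label{lem:small}
A small set $P$ does not contain infinitely many disjoint nonempty sets invariant under one open subgroup. If $P$ is infinite, then $P^{(j)}$ is finite and nonempty for some $j\geq1$.
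\end{lem}

\begin{proof}
If $P^{(j)}$ contains infinitely many such sets, then almost all of them are infinite, and each of these contains a minimal set. So $P^{(j+1)}$ has the same property, and $P$ is deep. For the second statement take the last nonempty $P^{(j)}$.
\end{proof}

A \emph{pencil} is an orbit of some $G_a$ on minimal subsets of a level $Y_j$, no two of whose members are almost equal. There are countably many pencils.

\begin{lem}\label{lem:kinds}
Every pure subset of $Y$ contains a type $G_ax$ of one of the following kinds.
\begin{enumerate}
\item[(I)] The element $x$ is interalgebraic over $a$ with some $t$, where $t\in\Oe$, or $t$ is an atom with a representative preserved by $G_{a,t}$. In the latter case the $G_a$-images of this representative form a pencil.
\item[(II)] The type is naming, with sets $P_z$ that are not small.
\end{enumerate}
\end{lem}

\begin{proof}
Take a type $G_ax$ in the pure set. Since $G_x$ is open, we may enlarge $a$ so that $x$ becomes algebraic after adding one more point $y\in\Omega$. If $x,y$ are interalgebraic over $a$ and $y\in\Oe$, we have (I). Otherwise, by (N1), (N2) and Lemma \ref{lem:wild}, we may assume that $G_ax$ is naming.

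If $P_x$ is not small we have (II). So suppose that it is, and take $t$ in a finite nonempty $P_x^{(j)}$ with $j\geq1$. Then $t$ and $x$ are interalgebraic over $a$. Let $q$ be a representative of $t$, preserved by $G_b$. Enlarge $a$ by a maximal subset of $b$ over which $t$ stays non-algebraic, and delete this subset from $b$. Now $G_{a,y}t$ is finite for every $y\in b$.

If some $G_{a,t}y$ with $y\in b$ is not small, then (N1) and the argument for (N2) give (II). Otherwise the union $Q$ of these orbits is small. By Lemma \ref{lem:small}, $G_{a,b}$ has finitely many orbits on $Q^{|b|}$. For $v\in G_{a,t}$, the number $|vq\sd q|$ depends only on the $G_{a,b}$-orbit of $vb$, so it is bounded. Lemma \ref{lem:bpp} gives (I).
\end{proof}

Let $M$ be the normal subgroup of all $g$ such that $P\sd gP$ is small for every definable $P\subseteq\Omega$. In general an atom has no representative preserved by its stabilizer. Inside $M$ the situation is better.

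\begin{lem}\label{lem:M}
Every atom $t$ has a representative preserved by $M_t$.
\end{lem}

\begin{proof}
Let $q$ be a representative preserved by $U=G_a$, where $a=(a_1,\dots,a_n)$. We remove the coordinates one at a time. So put $H=M_{t,a_1,\dots,a_{i-1}}$ and $w=a_i$, and assume that $H_w$ preserves $q$. As $U$ normalizes $H$, by Lemma \ref{lem:bpp} it suffices to show that $|hq\sd q|$ is bounded on $H$.

For $v=hw$ put $q(v)=hq$. Then $\delta(v,v')=|q(v)\sd q(v')|$ is a pseudometric on $Hw$, invariant under $H$ and $U$. For $x,x'$ in one $H$-orbit, let $\Delta(x,x')$ be the set of $v$ for which $q(v)$ contains exactly one of $x,x'$. This is the symmetric difference of the definable set $\{v:x\in q(v)\}$ and an $H$-translate of it. So it is small, and therefore $\delta$-bounded by Lemma \ref{lem:small}.

Suppose that $\delta$ is unbounded. Since $|q(hw)\setminus q|=|q\setminus q(h^{-1}w)|$, there are $x$ in the cofinite $U$-orbit on $q$ and $v=hw$ with $x\notin q(v)$.

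First assume that $Hx\cap q$ is infinite, hence cofinite in $q$. Choose $x'\in Hx\cap q(v)$ in the cofinite $U_x$-orbit on $q$. Then $\Delta(x,x')$ is nonempty and lies within some distance $\rho$ of $w$. The same holds for every pair in $O=U(x,x')$. For almost all $z\in q$ we have $(z,z')\in O$ for almost all $z'\in q$. Hence $O$ meets $kO$ for every $k\in H$, which gives $\delta(w,kw)\leq2\rho$, a contradiction.

Now assume that $Hx\cap q$ is finite, so that $Hx$ has infinitely many disjoint $U$-translates. Put $x'=h^{-1}x\notin q$. Then $\Delta(x,x')$ contains $w$ and lies within some distance $\rho$ of it. Given $v'\in Hw$, choose $u\in U$ with $uHx$ disjoint from $q\sd q(v')$. Then $v'\in\Delta(ux,ux')$, so $\delta(w,v')\leq\rho$, again a contradiction.
\end{proof}

\subsection{Elements that almost fix every definable set}

\begin{lem}\label{lem:K}
Let $K$ be the group of all $g$ that fix $\Og$ pointwise and almost fix every definable subset of $\Omega$. Then $K$ fixes $Y_0$ pointwise.
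\end{lem}

\begin{proof}
Note that $K$ is normal in $G$.

\begin{claim*}
If $P\subseteq\Omega$ is $G_b$-invariant and $\acl(b)\subseteq^*P$, then $P$ is almost equal to a $K$-invariant set.
\end{claim*}

To prove the claim, we again remove the coordinates of $b$ one at a time. Put $H=K_{b_1,\dots,b_{i-1}}$ and $w=b_i$, and assume that $H_w$ preserves $P$. Give $Hw$ the pseudometric $|hP\sd h'P|$. The balls about $w$ are $G_b$-invariant. If one of them is infinite, then it meets all its $H$-translates, so $Hw$ is bounded and Lemma \ref{lem:bpp} applies. If all are finite, then $Hw\subseteq\acl(b)$. Each finite set $hP\sd P$ is $G_{b,hw}$-invariant, so lies in $\acl(b)$, and we replace $P$ by $\bigcup_{h\in H}hP$. In either case the new set is almost equal to $P$ and invariant under $H$ and $G_b$. This proves the claim.

A finite $K$-orbit lies in a class. Let $Q$ be an infinite $K$-orbit; it is definable. If some $\acl(b)\cap Q$ is infinite, then $Q$ is algebraic by the claim. Otherwise, applying the claim to sets $P\cup\acl(b)$ shows that $Q$ is minimal.

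Suppose that some $K$-orbit $Q\subseteq Y_0$ is not a single point. Then it is infinite, and its $G$-translates partition a $G$-orbit. By the definition of $Y_0$, it is minimal and its setwise stabilizer is highly transitive on it. So is the transitive normal subgroup $K$ \cite[Section 7.2]{DM}. By Lemma \ref{lem:wild}, a cofinite subset of $Q$ is a naming type over some $a=(a_1,\dots,a_n)$. As $K$ almost fixes each named set, $K_a$ has only finite orbits on $Q$. It follows that $kx\in\acl(a,ka,x)$ for all $k\in K$ and $x\in Q$.

Choose $b\supseteq a$ containing $n+1$ points $x_0,\dots,x_n$ of $Q$, such that each orbit $Ka_i$ is minimal or lies in $\acl(b)$. Work in the matroid defined by $G_b$ on the union of $Q$ and the minimal orbits $Ka_i$. By high transitivity there is $k\in K$ for which $kx_0,\dots,kx_n$ are independent. But they lie in the closure of at most $n$ points $ka_i$, a contradiction.
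\end{proof}

\section{Distinguishing Number of Groups with Infinite Motion}

Both parts of the Main Theorem use the same starting point. Call each finite class a \emph{cell}, and likewise each single point of an infinite class. Let $\Ob$ be the set of cells. Fix a generic $R_0\subseteq\Omega$, and let $W\subseteq\Ob$ be the set of cells that meet both $R_0$ and its complement. By genericity, each of countably many prescribed infinite families of disjoint finite subsets of $\Ob$ has infinitely many members missing $W$. In particular no type is almost contained in $W$.

For $R\subseteq\Ob$, let $R^*\subseteq\Omega$ agree with $R_0$ on the cells in $W$, contain the cells in $R\setminus W$, and miss all other cells. An element preserving $R^*$ preserves $W$ and $R\setminus W$; we say that it \emph{respects} $R$. An element that fixes every cell on which $R^*$ and $R_0$ differ preserves $R^*$ if and only if it preserves $R_0$. So we are free to choose $R$ in order to fix the cells, leaving the rest to Lemma \ref{lem:generic}.

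\subsection{Basic Construction}

In this subsection and the next, $G$ is redundant. The group induced on $\Ob$ satisfies the assumptions of Section \ref{sec:structure}, and we apply that section to it. Until the proof of Theorem \ref{thm:red}, we write $G$ and $\Omega$ for this group and its domain. We construct $R$ separately on $\Oa$, $\Og$ and $Y_0$.

A \emph{test} is an infinite set $T$ together with finite sets $C(x)\not\ni x$, for $x\in T$, such that each point lies in only finitely many $C(x)$. An element $g$ \emph{follows} the test if $gx\in C(x)$ for almost all $x\in T$. A set $D$ \emph{passes} the test if infinitely many $x\in(T\cap D)\setminus W$ have $C(x)\cap D=\emptyset$.

For each coset $gG_a$ in $G$, consider the elements $x$ of a given $G$-set that are algebraic over $a$ and satisfy $x\notin gG_ax$. If there are infinitely many, they form a test with $C(x)=gG_ax$. There are countably many of these \emph{algebraic tests}, and an element that fails to almost fix some algebraic set follows one of them.

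On $\Oa$, let $R$ consist of the cells contained in $R_0$.

\begin{lem}\label{lem:alg}
An element $g$ respecting $R$ almost fixes every definable subset of $\Oa$, and hence preserves every block.
\end{lem}

\begin{proof}
Otherwise $g$ follows an algebraic test, or $gS\cap S=\emptyset$ for some type $S=G_ax$ that meets each block finitely. In the second case, let $C(z)$ be the intersection of $gS$ with the block of $z$, for $z\in S$. This test depends only on $S$ and $gG_a$. By genericity $R$ passes all these tests, so $g$ follows no algebraic test. It therefore almost fixes, and so preserves, every block. But then it follows the second test, which is impossible.
\end{proof}

\begin{lem}\label{lem:geo}
We can choose $R\cap\Og$, disjoint from $W$, so that every element respecting $R$ fixes $\Og$ pointwise.
\end{lem}

\begin{proof}
For $z$ in one of the geometries, let $\lambda(z)$ be the number of circuits $C\ni z$, of the least size possible for $z$, with $C\setminus\{z\}\subseteq R$. It suffices to make $\lambda$ finite and injective. Enumerate $\Og$ and treat its points in turn. At each stage we keep a finite closed set $Z$ in the relevant geometry, containing the points of that geometry treated so far and those put into $R$. We show how to increase $\lambda(z)$ by one, for $z\in Z$, without changing $\lambda$ elsewhere on $Z$.

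Take a smallest circuit $S\cup\{z\}$ through $z$; note that $|S|\geq2$. Moving its points one at a time over $z$, we can make $|S|-1$ of them independent over $Z$. Then every proper subset of $S$ is independent over $Z$. There are infinitely many disjoint choices for $S$, so we may take one missing $W$. Add $S$ to $R$.

A circuit in $Z\cup S$ that meets $S$ has the form $S\cup C_0$ with $C_0\subseteq Z$. Comparing ranks shows that $z$ lies in the closure of $C_0$, and of no proper subset of $C_0$. So either $C_0=\{z\}$, or $C_0\cup\{z\}$ is a smaller circuit through each point of $C_0$. This gives the required effect on $\lambda$. Replace $Z$ by the closure of $Z\cup S$, and repeat until $\lambda(z)$ exceeds the values at all previously treated points.
\end{proof}

\subsection{Colouring the Tower}

Call $g$ \emph{steady} if it fixes $\Og$ pointwise, almost fixes every definable subset of $\Oa$, fixes almost all atoms represented in each pencil, and $P\sd gP$ is not deep for any definable $P\subseteq\Omega$. The steady elements form a normal subgroup. For $A\subseteq Y$, say that $g$ \emph{locally preserves} $A$ if, for each algebraic set or pure type $B\subseteq Y$, we have $1_A(gx)=1_A(x)$ for almost all $x\in B\setminus W$.

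\begin{lem}\label{lem:pure}
There is $A\subseteq Y$, meeting each minimal set finitely, such that every steady element that locally preserves $A$ almost fixes all algebraic and all pure subsets of $Y$.
\end{lem}

\begin{proof}
A \emph{matching} is a type $L$ in $Y^2$ consisting of pairs of distinct elements, in which each element occurs in only finitely many pairs, and whose first projection is pure. Its second projection is then also pure. Call a pure type \emph{solitary} if it contains no projection of a matching. Subtypes of solitary types are solitary.

Let $M_1$ be the normal subgroup of steady elements that almost fix all algebraic subsets of $Y$ and all pure types of kind (I). By Lemma \ref{lem:kinds}, there is a family $S_1,S_2,\dots$ of pairwise almost disjoint pure types, each of kind (I) or (II), such that every pure set meets one of them infinitely. Choose increasing finite sets $a_n$ such that $G_{a_n}$ preserves $S_n$ and, in kind (II), its family of named sets.

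\begin{claim*}
There is a nowhere dense $F_0\subseteq X(Y)$ such that, if $N$ is its pointwise stabilizer in $M_1$, then $N_{a_n}$ has only finite orbits on each $S_n$ of kind (II).
\end{claim*}

To prove the claim, let $x\in S_n$. Suppose that $P_x$ is deep, or has infinitely many points outside $Y_0$, or that some $P_x^{(j)}$ contains an algebraic set or a pure type of kind (I). Then any finitely many $M_1$-translates of $P_x$ have a common point, so $x$ has a finite orbit under $(M_1)_{a_n}$.

Otherwise some $P_x^{(j)}$ contains a pure type $B_x$ inside some $S_m$ of kind (II). We take the same $j$ for all $x\in S_n$, so that each point lies in boundedly many $B_x$. If $m<n$, then by induction a point of $B_x$ has a finite orbit under $N_{a_n}$, and hence so does $x$. If $m\geq n$, put one point of $[B_x]$ into $F_0$; this also gives $x$ a finite orbit.

Each $[S_m]$ receives points from only finitely many $n$. The points coming from one $n$ form a nowhere dense set: inside any open set, a nonempty open subset lying in as many $[B_x]$ as possible misses all the others. So $F_0$ is nowhere dense, and the claim is proved.

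Consider now a pure type $B$ over $a$ and a coset $gG_a$ with $gB\cap B=\emptyset$. We define sets $C(x)$, for $x\in B$, in two situations.
\begin{enumerate}
\item[(a)] If $B=G_ax_0$ is of kind (I), witnessed by $t$, let $L=G_a(x_0,t)$. Let $C(x)$ be the set of $y$ such that $(x,s)\in L$ and $(y,s)\in gL$ for some $s$.
\item[(b)] If $B\subseteq S_n$, with $S_n$ of kind (II) and $a\supseteq a_n$, let $C(x)=\{hx:h\in N\cap gG_a\}$.
\end{enumerate}
Both are tests. Every steady element of the coset follows (a), and every element of $N\cap gG_a$ follows (b).

We first dispose of solitary $B$. In (a) the relation $y\in C(x)$ is definable, so if a steady element followed the test, $B$ would carry a matching. For (b), let $d\supseteq a\cup ga$ and take $x\in B$ not algebraic over $d$. As $B$ is solitary, no $y\in C(x)$ is interalgebraic with $x$ over $d$. So for each such $y$ there is $u\in G_d$ with $u^{-1}y\notin C(u^{-1}x)$: either fix $x$ and move $y$, or fix $y$ and move $x$. If $h\in M_1\cap gG_a$ fixes $uF_0$ pointwise, then $u^{-1}hu\in N\cap gG_a$, and so $hx\neq y$. Thus no element of $N\cap gG_a$ fixes all these finitely many sets $uF_0$ pointwise.

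Do this for the countably many pairs $(B,gG_a)$, with $d$ increasing to $\Omega$. By \eqref{eq:trans}, $F_0$ and all the translates used form a nowhere dense set $F$. No element of $M_1$ fixing $F$ pointwise moves a solitary $B$ as in (b) off itself. Let $O_0,O_1,A_0$ be given by Lemma \ref{lem:mark} for this $F$.

Next we choose $D\subseteq Y$ with the following properties.
\begin{enumerate}
\item[(D1)] $D$ meets each minimal set and each solitary type finitely.
\item[(D2)] Each matching has only finitely many pairs inside $D$.
\item[(D3)] For each matching and each $\varepsilon\in\{0,1\}$, infinitely many of its pairs $(x,x')$ avoid $W$ and satisfy $x\notin D$ and $1_D(x')=\varepsilon$.
\item[(D4)] $D$ passes the algebraic tests, and the tests (a) and (b) for which $B$ has no solitary subtype.
\end{enumerate}
List the requirements in (D3) and (D4), each infinitely often. At step $k$ we add at most one point to $D$ and exclude finitely many. The added point comes from a set that meets minimal sets and solitary types finitely, and infinitely many candidates avoid $W$. So it can be taken outside the first $k$ minimal sets and solitary types, and unrelated to the earlier points in the first $k$ matchings.

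Put $A=A_0\sd D$, and let $g$ be steady and locally preserve $A$. Suppose that a pure type $B$ has $[B]\subseteq O_i$ and $g[B]\subseteq O_{1-i}$. Then $1_D(gx)\neq1_D(x)$ for almost all $x\in B\setminus W$. By (D1), $B$ is not solitary, so it contains the first projection of a matching $L$. Shrink $L$ so that its second projection $B'$ has each of $[B']$ and $g[B']$ inside $O_0$ or inside $O_1$. Then $1_D(gx')-1_D(x')$ is constant modulo 2 on almost all of $B'\setminus W$. By (D3), infinitely many pairs of $gL$ lie inside $D$, contrary to (D2).

Hence $g$ preserves $O_0$ and $O_1$ and fixes $F$ pointwise. Moreover, $1_D(gx)=1_D(x)$ for almost all $x\notin W$ in any algebraic set, or in any pure type $B$ with $[B]$ inside $O_0$ or $O_1$. So $g$ follows none of the tests in (D4) that have such a domain.

If $g$ failed to almost fix a pure set, it would move a subtype $B$ off itself. We could shrink $B$ so that $[B]$ lies in $O_0$ or $O_1$, and so that $B$ is solitary or has no solitary subtype. The algebraic tests and (a) therefore show that $g\in M_1$. Then $g\in N$, and shrinking $B$ into some $S_n$, we conclude from (b) that $g$ almost fixes every pure set.
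\end{proof}

The set $A$ lies in the whole tower. The next lemma encodes it in $Y_0$.

\begin{lem}\label{lem:atoms}
Let $A\subseteq Y$ meet each minimal set finitely. We can choose $R\cap Y_0$ so that every $g$ respecting $R$ is steady, locally preserves $A$, and, if it belongs to $M$, fixes every atom.
\end{lem}

\begin{proof}
If $P\sd gP$ is deep, then $gQ\cap Q=\emptyset$ for some deep $Q$. For fixed $Q$ this is an open condition on $g$, so countably many deep sets $Q_1,Q_2,\dots$ serve for all such $g$. Choose an atom in $Q_k^{(k)}$ for each $k$, and call it \emph{special}. Each level has at most one special atom.

By Lemma \ref{lem:M}, choose representatives $q_t$ of the atoms with $q_{gt}=gq_t$ for $g\in M$. Enumerate the atoms as $t_1,t_2,\dots$, and enumerate the pencils. The \emph{designated} representatives of $t_n$ are $q_{t_n}$ and those occurring in the first $n$ pencils. Also enumerate the pure types, together with the sets $\{y\in Y:G_ay\text{ is finite}\}$.

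Choose a representative $p_n$ of $t_n$ that lies in all its designated representatives, and is disjoint from $A$, from $p_1,\dots,p_{n-1}$, and from the first $n$ sets of the last list. Let $e_n$ bound $|q\setminus p_n|$ for the designated $q$. Choose finite sets $E_n\subseteq p_n\setminus W$ with $|E_n|>|E_m|+e_m$ for all $m<n$.

We want a set $\widehat R\subseteq Y$ satisfying the following rules.
\begin{enumerate}
\item Outside $\bigcup_np_n$, it agrees with $A$.
\item If $t_n$ is special, then $\widehat R\cap p_n$ is a prescribed infinite and coinfinite subset of $p_n\setminus W$.
\item Otherwise $\widehat R\cap p_n$ is $p_n\setminus E_n$ if $t_n\in\widehat R$, and $E_n$ if $t_n\notin\widehat R$.
\end{enumerate}
The rules determine each level continuously from the next, so a solution exists by compactness. Let $R$ agree with $\widehat R$ on $Y_0$, and let $g$ respect $R$.

Ignore the points of $W$. If $g$ preserves $\widehat R$ on $Y_j$, then it fixes the special atom of $Y_{j+1}$, if any, since this is the only atom split by $\widehat R$. Any other atom of $Y_{j+1}$ lies in $\widehat R$ exactly when its representatives almost do. By induction, $g$ preserves $\widehat R\setminus W$ and fixes all special atoms. So no $P\sd gP$ is deep. Also $g$ locally preserves $A$, because $\widehat R$ and $A$ almost agree on each algebraic set and each pure type.

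For a representative $q$ of a non-special atom $t$, let $\nu(q)$ be the number of $y\in q\setminus W$ with $1_{\widehat R}(y)\neq1_{\widehat R}(t)$. Then $\nu(gq)=\nu(q)$. For a designated representative of $t_n$ we have $|E_n|\leq\nu(q)\leq|E_n|+e_n$, and these intervals are disjoint. So $g$ fixes $t$ whenever $q$ and $gq$ are both designated. This holds for almost all members $q$ of each pencil, since $g$ maps pencils to pencils, and for every $q_t$ if $g\in M$. Steadiness now follows from Lemmas \ref{lem:alg} and \ref{lem:geo}.
\end{proof}

\begin{thm}\label{thm:red}
Every redundant group $G$ of countably infinite degree has $D(G)\leq2$.
\end{thm}

\begin{proof}
Choose $R\subseteq\Ob$ as in Lemmas \ref{lem:alg}, \ref{lem:geo} and \ref{lem:atoms}, with $A$ from Lemma \ref{lem:pure}. Let $g$ preserve $R^*$. Then $g$ is steady and almost fixes all algebraic and pure subsets of $Y$.

For a definable $P\subseteq\Ob$, the set $Q=P\setminus gP$ is disjoint from $gQ$. So $Q\setminus Y_0$ is finite, $Q$ is not deep, and no $Q^{(j)}$ has an algebraic or pure subset. The same holds for $gP\setminus P$, and thus $g$ acts as an element of $M$. It therefore fixes all atoms, so $Q$ has no minimal subset and is finite. By Lemma \ref{lem:K}, $g$ fixes $Y_0$ pointwise.

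Hence $g$ lies in the subgroup $K_0$ that fixes each cell outside $\Oa$ and preserves each block of $\Oa$. This subgroup satisfies the hypotheses of Lemma \ref{lem:generic}. As $g$ preserves $R_0$, it is the identity.
\end{proof}

\subsection{The Remaining Case}

Now let $G$ be closed and transitive, with infinite motion and a free point. Then every point is free. If $x\in\acl(y)$, then $G_xy$ is finite, since otherwise $x$ would be algebraic over infinitely many different points. So $\acl(x)$ is the class of $x$, and it is finite, say of size $m$. If $a$ misses this class, then by Lemma \ref{lem:neu} some element of $G_x$ moves $a$ off any given finite set, so $x\notin\acl(a)$. Thus a cell is algebraic over $a$ only if it meets $a$.

The kernel $K_0$ of the action on $\Ob$ is closed and has finite orbits. By Lemmas \ref{lem:red} and \ref{lem:generic}, we conclude:
\begin{equation}\label{eq:cells}
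\text{if every element respecting some $R\subseteq\Ob$ fixes all cells, then $D(G)=2$.}
\end{equation}

Let $\Ot$ be the set of \emph{frames}, that is, enumerations of cells. On each of $\Ob$ and $\Ot$ the types form a base for a $G$-invariant topology in which finite sets are nowhere dense. A set of frames is nowhere dense if and only if the set of its cells is, because $\Sym(m)$ acts on $\Ot$ by homeomorphisms.

\begin{thm}\label{thm:free}
If $\Ob$ has a minimal subset, or a nowhere dense subset whose pointwise stabilizer fixes every cell, then $D(G)=2$. Otherwise $D(G)=\omega$.
\end{thm}

We prove this in a series of lemmas.

\begin{lem}\label{lem:min}
If $\Ob$ has a minimal subset, then $D(G)=2$.
\end{lem}

\begin{proof}
Two minimal types that meet have open intersection, so they are almost equal. The unions of the $=^*$-classes of minimal types therefore form an invariant partition $Q_1,Q_2,\dots$ of $\Ob$. If $q\subseteq Q_i$ is a minimal type over $a$, then every cell $z\in Q_i$ missing $a$ lies in $q$, since $G_az$ meets $q$. So $Q_i$ is minimal, and for every $a$ the stabilizer of $Q_i$ in $G_a$ is highly transitive on the cells of $Q_i$ that miss $a$.

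Let $K$ be the normal subgroup preserving every $Q_i$. If $K$ moves a cell, then it is highly transitive on each $Q_i$. The group $K_a$ is then either highly transitive or trivial on the cells of $Q_i$ missing $a$. It is not trivial. Otherwise $kz$ would be algebraic over $a$, $ka$ and $z$ for all $k\in K$ and $z\in Q_i$, and no $k$ could move more than $2|a|$ cells of $Q_i$.

As $K$ is closed and cells are finite, $K$ therefore contains an element that acts on $\Ob$ as a single cycle of prime length greater than $m$. Its $m!$-th power is a non-identity element of finite support, a contradiction. So $K=K_0$. Let $R$ consist of exactly $i$ cells from each $Q_i\setminus W$, and apply \eqref{eq:cells}.
\end{proof}

From now on $\Ob$ has no minimal subset, so it is a pure type, and every type in it contains two disjoint types. By a diagonal argument, every sequence of cells or frames has a subsequence with nowhere dense range.

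The space $\Ob$ is Hausdorff. For suppose that cells $x\neq x'$ have no disjoint neighbourhoods, and let $Q$ be the orbit of $x'$ under the pointwise stabilizer of the cell $x$. If $a$ misses $x$, then $Q\subseteq^*G_ax$. Given any $a$, choose $u$ fixing $x'$ such that the cell $ux$ misses $a$ and differs from $x$. Then $uQ$ is almost contained in a $G_a$-orbit. It meets $Q$ in a nonempty open set and is a type over $ux$, so $Q\subseteq^*uQ$. Thus $Q$ is minimal, a contradiction.

Let $\Lambda$ be $\Ob$ or $\Ot$. Call a subgroup \emph{$\Lambda$-large} if it contains $G_Z$ for some nowhere dense $Z\subseteq\Lambda$. If $H$ is large and $u_k\to1$, then $H\cap\bigcap_ku_kHu_k^{-1}$ is large, as in \eqref{eq:trans}. Finite intersections of large subgroups are large. Say that $\Lambda$ is \emph{flexible} if no $\Lambda$-large subgroup fixes a nonempty open subset of $\Ob$ pointwise.

\begin{lem}\label{lem:rigid}
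If $\Ob$ is not flexible, then some $\Ob$-large subgroup fixes every cell, and $D(G)=2$.
\end{lem}

\begin{proof}
By transitivity there are disjoint open sets $B_k$ with dense union, and nowhere dense sets $Z_k$, such that $G_{Z_k}$ fixes $B_k$ pointwise. The set $Z=\bigcup_k(Z_k\setminus(B_1\cup\dots\cup B_{k-1}))$ is nowhere dense. By induction $G_Z$ fixes each $B_k$ pointwise, and so it fixes every cell.

For $z\in Z$ choose $\tau_z\in X(\Ob)$ lying in $[B]$ for every type $B\ni z$. An element fixing $\tau_z$ fixes $z$, by the Hausdorff property. If a type $B$ over $a$ misses $Z$, then $\tau_z\in[B]$ only when $z$ meets $a$. So $F=\{\tau_z:z\in Z\}$ is nowhere dense. Take $R=A_0$ from Lemma \ref{lem:mark}. An element respecting $R$ satisfies (1) of that lemma, so \eqref{eq:cells} applies.
\end{proof}

We need two more observations. Let $Z\subseteq\Lambda$ have empty interior, and let $d$ be a finite union of cells.
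\begin{enumerate}
\item[(F1)] Some $u\in G_d$ has the property that, on each cell outside $d$, the traces of $Z$ and $uZ$ are different or both empty.
\end{enumerate}
Build $u$ by back-and-forth, one cell at a time. If the new cell carries a point of $Z$, then the possible images, or preimages, of that point form a type, and we choose one outside $Z$.

Next let $H$ be $\Lambda$-large, $w\in\Lambda$, and let $E$ be a set of cells or frames preserved by $H_w$.
\begin{enumerate}
\item[(F2)] Suppose that $Hw$ is nowhere dense, or that $Hw$ is open and the map $hw\mapsto hE$ takes finitely many values on some nonempty open set. Then some large subgroup preserves every $hE$, for $h\in H$.
\end{enumerate}
Indeed, one point from each fibre of the map gives a nowhere dense set, and we take its pointwise stabilizer in $H$.

\begin{lem}\label{lem:open}
Let $\Lambda$ be flexible and let $H$ be $\Lambda$-large.
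\begin{enumerate}
\item The set $Z(H)$ of points of $\Lambda$ whose $H$-orbit is not open is nowhere dense.
\item If $Hx$ is open and $w\in\Lambda$ belongs to a different cell, then $H_wx$ is open.
\end{enumerate}
\end{lem}

\begin{proof}
(1) An orbit that is not open has empty interior. Suppose that the cells of the points $x_1,x_2,\dots$ of $Z(H)$ are dense in a nonempty open $V\subseteq\Ob$. By (F1) there are $u_k\to1$ such that the cells on which $Hx_k$ and $u_kHx_k$ have the same nonempty trace form a finite set containing the cell of $x_k$. So the large group $H'=H\cap\bigcap_ku_kHu_k^{-1}$ has finite orbits on a dense set of cells in $V$.

In the $k$-th basic open subset of $V$ choose such a cell $y_k$, whose orbit avoids the first $k$ cells. By Lemma \ref{lem:neu} there are $v_k\to1$ with $v_ky_k=y_k$ and $H'y_k\cap v_kH'y_k=\{y_k\}$. Then $H'\cap\bigcap_kv_kH'v_k^{-1}$ fixes every $y_k$, and hence all of $V$. This contradicts flexibility.

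(2) Otherwise the set $E$ of cells meeting $H_wx$ is nowhere dense, by (1). Write $E(v)=hE$ for $v=hw$. These sets cover all cells meeting $Hx$, so by (1) no large subgroup preserves them all. By (F2), $Hw$ is open and $E(v)$ takes infinitely many values on each basic open set $V_k\subseteq Hw$.

Fix $w_k\in V_k$. The cell of $v$ never lies in $E(v)$. So we can find $w_k'\in V_k$, with its cell outside $E(w_k)$, such that $E(w_k)\sd E(w_k')$ contains a cell other than the first $k$ cells and those of $w_k,w_k'$. Hence some finite set $d_k$ of cells contains all of the latter and meets $E(w_k)$ and $E(w_k')$ in sets of different sizes. Apply (F1) to $E(w_k)\cup E(w_k')$ and $\bigcup d_k$ to obtain $u_k$. The function
\[ v\longmapsto|E(v)\cap u_kE(u_k^{-1}v)| \]
on $Hw\cap u_kHw$ is invariant under $H\cap u_kHu_k^{-1}$, and takes different values at $w_k$ and $w_k'$. So the large group $H\cap\bigcap_ku_kHu_k^{-1}$ has no open orbit in $Hw$, contrary to (1).
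\end{proof}

Assume now that $\Ob$ is flexible. Then so is $\Ot$. For let $Z\subseteq\Ot$ be nowhere dense, and let $H$ be the subgroup fixing each cell of $Z$. By Lemma \ref{lem:open}, any nonempty open set contains a cell $x$ for which we can choose, one at a time, distinct cells $x,hx,\dots,h^{m!}x$ with $h\in H$. Then $h^{m!}\in G_Z$ moves $x$. In the rest of this section, large means $\Ot$-large.

\begin{lem}\label{lem:pin}
Let a large subgroup $H$ preserve the set $P$ of all frames of certain cells, and let $B\subseteq\Ot\setminus P$ be a type. Then $H_Z$ preserves $B$ for some nowhere dense $Z\subseteq\Ot\setminus P$.
\end{lem}

\begin{proof}
The stabilizer of finitely many frames preserves $B$. Removing them one at a time, we may assume that $H_w$ preserves $B$ for one frame $w$.

If (F2) does not apply to $B$, then there are $h_k\in H$ with $h_kw\to w$ and $h_kB\neq B$. Choose $z_k\in B\sd h_kB$; these points lie outside $P$. Pass to a subsequence with nowhere dense range, and replace $H$ by the pointwise stabilizer of this range. Now $Hw$ contains no $h_kw$, so it is not open, and it is nowhere dense by Lemma \ref{lem:open}.

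We may thus assume that a large subgroup $H^*$ preserves every $hB$, for $h\in H$. Let $Z$ consist of $B\cap Z(H^*)$ and one point from each open $H^*$-orbit in $B$. It is nowhere dense, and it meets every nonempty set $B\setminus hB$. So $B\subseteq hB$ for all $h\in H_Z$, and equality follows on taking inverses.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
By Lemmas \ref{lem:min} and \ref{lem:rigid}, it remains to show that $D(G)=\omega$ when $\Ob$ is flexible and has no minimal subset. Let a finite colouring of $\Omega$ be given. It assigns to each frame a pattern of $m$ colours. Choose types $B_1,B_2,\dots$ in $\Ot$, on disjoint sets of cells with dense union, such that each pattern is dense in $B_k$ or absent from it.

Apply Lemma \ref{lem:pin} successively, with $P$ the set of all frames of the cells of $B_1,\dots,B_{k-1}$. The union of the resulting nowhere dense sets is nowhere dense. So some large subgroup $H$ preserves every $B_k$ and fixes all frames of the remaining cells. Let $N$ be the pointwise stabilizer of $Z(H)$ in $H$. It is large and normal in $H$. The set $Z(N)$ is $H$-invariant and nowhere dense, so it equals $Z(H)$.

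Consider a finite partial map on frames that preserves patterns and is induced by some $g\in N$. A further cell is either fixed pointwise by $N$, or has a frame $x\in B_k\setminus Z(N)$ for some $k$. In the second case, by Lemma \ref{lem:open}, the possible images of $x$ form a nonempty open subset of $B_k$. So infinitely many of them have the pattern of $x$. The same holds for preimages. A back-and-forth construction that begins by moving a cell now gives a non-identity element of the closed group $G$ preserving the colouring.
\end{proof}

\section{Conclusion}

For closed groups with infinite motion, free points are the only obstruction to a distinguishing colouring with two colours. In the transitive case this obstruction either disappears or defeats every finite number of colours, and Theorem \ref{thm:free} says which of the two happens.

Our results do not settle the dichotomy for intransitive groups that have a free point. The difficulty is that elements moving the free points may be forced to move the other points as well, and the last back-and-forth argument has no control over these. We therefore leave the following.

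\begin{problem*}
Is there an intransitive closed permutation group $G$ of countably infinite degree, with infinite motion, such that $2<D(G)<\omega$?
\end{problem*}

\end{document}
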